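\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Sn}{Sn}
\DeclareMathOperator{\Cn}{Cn}
\DeclareMathOperator{\Dn}{Dn}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ov}{\overline}
\newcommand{\ray}{\overrightarrow}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Flexions of Equimodular Elliptic Polyhedra:\\
A Short Proof with a Single Elliptic Sine}
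\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flexible mesh of planar quadrilaterals is made of flexible $3\times3$
pieces, the Kokotsakis polyhedra with a quadrangular base. For the
equimodular elliptic type in Izmestiev's classification, Nurmatov, Rist,
Klein, and Michels recently proved that all admissible flat angles belong to
a real flexible polyhedron, and they found its dihedral angles in closed
form. Their proof separates two ranges of the modulus, analyses the poles of
elliptic functions, and leaves many identities to computer algebra. We give a
short proof of the whole theorem, including its two degenerate cases and its
formula for the corner angles. One elliptic sine, of real or imaginary
modulus, serves both ranges, and its addition law in homogeneous coordinates
yields all the central angles. The corner angles come from a derivative of
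Bricard's polynomial. Only textbook properties of the Jacobi functions are
assumed, and every step can be checked by hand.
\end{abstract}

\section{Introduction and prior work}
\label{sec:intro}
A surface of rigid planar quadrilaterals joined by hinges usually cannot
move. The exceptions have been studied since Sauer and Graf~\cite{SG} and
Kokotsakis~\cite{Kok}, and they interest designers of folding and deployable
structures. The basic case is a face together with its eight neighbours;
see~\cite{INSS} for the passage from such pieces to larger meshes.

At a vertex of degree four, two adjacent dihedral angles are tied by a
biquadratic equation due to Bricard~\cite{Bri}. The use of elliptic functions
for moving quadrilaterals goes back to Darboux~\cite{Dar}. It was developed by
Izmestiev~\cite{Izm15,Izm17}, by Gaifullin~\cite{Gai} for flexible
cross-polytopes, and by He, Hayakawa, and Ohsaki~\cite{HHO} for spherical
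linkages. On this basis, Izmestiev~\cite{Izm17} classified the flexible
$3\times3$ pieces. His method works over $\mathbb{C}$, so that the existence
of real motions has to be settled type by type. Erofeev and Ivanov~\cite{EI}
did this for the orthodiagonal anti-involutive type.

For the equimodular elliptic type, the first real examples were constructed
in~\cite{QS}. Nurmatov, Rist, Klein, and Michels~\cite[Theorem~3.4]{GQS} then
treated the whole type: its flat angles are always those of a flexible
polyhedron, whose motion is given by explicit radicals. Theirs is the only
proof known to us. It rests on ten lemmas, on Izmestiev's parametrization of
spherical quadrilaterals, on inequalities from~\cite{QS}, and on eight
sections of a Mathematica notebook.

This paper proves the same theorem with four short lemmas and none of these
outside ingredients. We keep the basic mechanism of~\cite{Izm17,GQS}: each
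vertex shifts the argument of an elliptic function, and the four shifts add up
to a period. The plan of taking one dihedral angle as the parameter and
expanding the others by an addition formula is also from~\cite{GQS}. The
savings come from three changes.

First, \cite{Izm17} and~\cite{GQS} use $\sn$ when the modulus $M$ of the
vertices is less than~$1$ and $\cn$ when it is greater. We use the elliptic
sine of squared modulus $1-M$ throughout, even if this number is negative.
The two cases merge, and the constants $H_1,H_2,H_3$ of the theorem become, up
to simple factors, the values of the three Jacobi functions at one point.
Second, we write the addition law in homogeneous coordinates, so that poles
need no separate study. Third, we put Bricard's polynomial in a normal form in
which the addition law is just the quadratic formula. The square root in that
formula then also gives the signs of the corner angles.

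The tools themselves are not new. The imaginary modulus transformation is
classical, and a normal form with one real parameter less than~$1$ appears
in~\cite[Section~1.2]{Izm15} for opposite angles of planar quadrilaterals.
Homogeneous addition laws, with a second law used where the first fails, are
standard for elliptic curves~\cite{CC,LR}. The trigonometric identities we
need occur in~\cite{Izm17} and~\cite[Proposition~3]{HHO}, the resulting
inequalities in~\cite{QS}, and a coordinate derivation of Bricard's equation
in~\cite[Section~2]{HHO}. We include their brief proofs.

Section~\ref{sec:notation} outlines the argument and sets up the notation.
The theorem is stated in Section~\ref{sec:results} and proved in
Section~\ref{sec:proofs}. Sections~\ref{sec:discussion} and~\ref{sec:concl}
compare the two proofs and conclude.

\section{Notation}
\label{sec:notation}
Informally, the proof runs as follows. Attach four side faces to a central
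face at arbitrary dihedral angles. A corner face fits into the gap at a vertex
exactly when Bricard's equation holds there. This equation is satisfied if the
cotangents of the two half-angles are suitable multiples of an elliptic sine
at two points that differ by the phase shift of the vertex. Going around the
central face, we therefore satisfy all four equations, provided that the
shifts sum to a period. The addition law turns these values into radicals,
which are visibly real.

The definitions below are equivalent to those of~\cite[Section~2]{GQS}, with
the same sign conventions. Indices of vertices are taken modulo~$4$.

A \emph{polyhedron} consists of points $A_i,B_i,C_i\in\mathbb{R}^3$,
$i=1,\ldots,4$, such that the \emph{central face} $A_1A_2A_3A_4$ and the
\emph{side faces}
\[
A_1A_2B_2B_1,\qquad A_2A_3C_3C_2,\qquad A_3A_4B_4B_3,\qquad A_4A_1C_1C_4
\]
are convex quadrilaterals and the \emph{corner faces} $A_iB_iC_i$ are
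nondegenerate triangles. Completing the triangles to parallelograms gives a
$3\times3$ net with convex faces. A \emph{flexion} of a polyhedron is a
continuous family of pairwise non-congruent polyhedra, indexed by a half-open
interval, that starts at it and in which each face keeps its shape and size.
Congruences respect the labels. A polyhedron with a flexion is
\emph{flexible}.

Let $\vec a_i,\vec b_i,\vec c_i,\vec d_i$ be the unit vectors pointing from
$A_i$ to $A_{i-(-1)^i}$, $B_i$, $C_i$, $A_{5-i}$, respectively. The
\emph{flat angles} at $A_i$ are
\[
\alpha_i\coloneqq\angle(\vec a_i,\vec b_i),\qquad
\beta_i\coloneqq\angle(\vec b_i,\vec c_i),\qquad
\gamma_i\coloneqq\angle(\vec c_i,\vec d_i),\qquad
\delta_i\coloneqq\angle(\vec d_i,\vec a_i).
\]
The faces are oriented by the normals
\begin{gather*}
\vec n_0\coloneqq\vec a_2\times\vec d_2,\quad
\vec n_1\coloneqq\vec a_2\times\vec b_2,\quad
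\vec n_2\coloneqq\vec c_2\times\vec d_2,\quad
\vec n_3\coloneqq\vec b_3\times\vec a_3,\quad
\vec n_4\coloneqq\vec d_1\times\vec c_1,\\
\vec n_{1'}\coloneqq\vec b_1\times\vec c_1,\qquad
\vec n_{2'}\coloneqq\vec c_2\times\vec b_2 .
\end{gather*}
Dihedral angles are angles in $[-\pi,\pi)$ of right-handed rotations. The
\emph{central} angle $\theta_i$ turns the direction of $\vec n_0$ into that of
$\vec n_i$ about $\ray{A_{i+1}A_i}$. The \emph{corner} angle $\theta_{41'}$
turns $\vec n_4$ into $\vec n_{1'}$ about $\vec c_1$, and $\theta_{22'}$ turns
$\vec n_2$ into $\vec n_{2'}$ about $-\vec c_2$.

When only one vertex is involved, we often drop its index. Its flat angles
$\alpha,\beta,\gamma,\delta\in(0,\pi)$ are \emph{elliptic} if, for all signs,
\begin{equation}\label{eq:ell}
\alpha\pm\beta\pm\gamma\pm\delta\notin2\pi\mathbb{Z}.
\end{equation}
Put $\sigma\coloneqq\frac12(\alpha+\beta+\gamma+\delta)$ and
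$\ov\alpha\coloneqq\sigma-\alpha$, and define $\ov\beta,\ov\gamma,\ov\delta$
likewise. By~\eqref{eq:ell}, none of
$\sigma,\ov\alpha,\ov\beta,\ov\gamma,\ov\delta,\ov\alpha-\beta,
\ov\gamma-\beta,\ov\delta-\beta$ has sine zero. Let
$\varepsilon\coloneqq\sgn(\sin\sigma)$ and
\begin{gather*}
r\coloneqq\frac{\sin\alpha\sin\delta}{\sin\ov\alpha\sin\ov\delta},\quad
s\coloneqq\frac{\sin\gamma\sin\delta}{\sin\ov\gamma\sin\ov\delta},\quad
f\coloneqq\frac{\sin\alpha\sin\gamma}{\sin\ov\alpha\sin\ov\gamma},\quad
M\coloneqq\frac{\sin\alpha\sin\beta\sin\gamma\sin\delta}
{\sin\ov\alpha\sin\ov\beta\sin\ov\gamma\sin\ov\delta},\\
x\coloneqq\frac1{r-1},\qquad y\coloneqq\frac1{s-1},\qquad
z\coloneqq\frac1{f-1},\qquad u\coloneqq1-M .
\end{gather*}
We assume $M>0$. Lemma~\ref{lem:normal} shows that $r,s,f,M\neq1$. The
\emph{amplitudes} $p,q\in\mathbb{R}_{>0}\cup\ii\mathbb{R}_{>0}$ are defined by
$p^2=1/x$ and $q^2=1/y$, where $\ii$ is the imaginary unit.

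Let $k'\coloneqq\sqrt{\min(M,1/M)}$ and $k\coloneqq\sqrt{1-k'^2}$. We write
$\sn,\cn,\dn$ for the Jacobi functions of modulus~$k$, and $K,\ii K'$ for
their quarter periods. The lattice $\Lambda$ is generated by $4K$ and
$2\ii K'$ if $M<1$, and by $4K$ and $2K+2\ii K'$ if $M>1$. The
\emph{phase shift} $t_i$ of the $i$-th vertex is determined by
\begin{equation}\label{eq:shift}
t_i\in(\mu_iK,\ \mu_iK+\ii K'),\qquad
\dn t_i=\begin{cases}\sqrt{f_i},&M<1,\\ 1/\sqrt{f_i},&M>1,\end{cases}
\end{equation}
where $\mu_i\in\{0,1,2,3\}$ is such that
$\varepsilon_ip_iq_i\in\ii^{\mu_i}\mathbb{R}_{>0}$; see Remark~\ref{rem:shift}.
This rule for $\mu_i$ is Table~1 of~\cite{GQS} in one line.

\begin{definition}
Elliptic flat angles at the four vertices have \emph{equimodular elliptic
type} with the signs $e_1,\ldots,e_4\in\{\pm1\}$ if
\begin{gather}
M_1=M_2=M_3=M_4\eqqcolon M,\qquad
r_1=r_2,\quad r_3=r_4,\quad s_1=s_4,\quad s_2=s_3,\label{eq:match}\\
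e_1t_1+e_2t_2+e_3t_3+e_4t_4\in\Lambda.\label{eq:period}
\end{gather}
\end{definition}

Thus $x_1=x_2$, $x_3=x_4$, $y_1=y_4$, $y_2=y_3$, and the same equalities hold
for $p_i$ and $q_i$.

\begin{definition}
\emph{Bricard's polynomial} of a vertex is
$P(X,Y)\coloneqq c_{22}X^2Y^2+c_{20}X^2+c_{02}Y^2+2c_{11}XY+c_{00}$, where
\begin{gather*}
c_{22}\coloneqq\sin\ov\delta\sin(\ov\delta-\beta),\qquad
c_{20}\coloneqq\sin\ov\alpha\sin(\ov\alpha-\beta),\qquad
c_{02}\coloneqq\sin\ov\gamma\sin(\ov\gamma-\beta),\\
c_{11}\coloneqq-\sin\alpha\sin\gamma,\qquad
c_{00}\coloneqq\sin\sigma\sin\ov\beta .
\end{gather*}
\emph{Bricard's system} is
\begin{equation}\label{eq:bricard}
P_1(Z,W_1)=P_2(Z,W_2)=P_3(U,W_2)=P_4(U,W_1)=0 .
\end{equation}
\end{definition}

Finally, let
\[
D(x,t)\coloneqq(xt^2-1)(1-uxt^2),\qquad
I(x)\coloneqq\{t\in\mathbb{R}:xD(x,t)>0\}.
\]

\section{Main result}
\label{sec:results}

\begin{theorem}[{Nurmatov, Rist, Klein, and Michels~\cite[Theorem~3.4]{GQS}}]
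\label{th:main}
Let $\alpha_i,\beta_i,\gamma_i,\delta_i\in(0,\pi)$, $i=1,\ldots,4$, and
$e_1,\ldots,e_4\in\{\pm1\}$ fulfil \eqref{eq:ell}, \eqref{eq:match},
and~\eqref{eq:period}, with $M>0$ and
$\delta_1+\delta_2+\delta_3+\delta_4=2\pi$. Choose either sign
$e_0\in\{\pm1\}$, and consider the formulas
\begin{align}
\cot\frac{\theta_1}2&=t,\notag\\
\cot\frac{\theta_2}2&=\varepsilon_2\,
\frac{t\sqrt{ux_1y_2(1+z_2)(1+uz_2)}+e_0e_2\sqrt{uy_2z_2D(x_1,t)}}
{uy_2(z_2+x_1t^2)},\label{eq:th2}\\
\cot\frac{\theta_4}2&=\varepsilon_1\,
\frac{t\sqrt{ux_1y_1(1+z_1)(1+uz_1)}-e_0e_1\sqrt{uy_1z_1D(x_1,t)}}
{uy_1(z_1+x_1t^2)},\label{eq:th4}\\
\cot\frac{\theta_3}2&=\varepsilon_2\varepsilon_3\sgn(z_2)
\sqrt{\frac{z_2z_3}{x_1x_3}}\cdot
\frac{|x_1|H_2H_3\,t+e_0e_2H_1\sqrt{x_1D(x_1,t)}}{z_2z_3+ux_1H_1^2t^2},
\label{eq:th3}
\end{align}
the last of which is read in one of three ways.
\begin{itemize}
\item[(a)] For $uz_2z_3\neq1$, take
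\begin{align*}
H_1&=\frac{|z_2|\sqrt{z_3(1+z_3)(1+uz_3)}
+e_2e_3|z_3|\sqrt{z_2(1+z_2)(1+uz_2)}}{uz_2z_3-1},\\
H_2&=\frac{|z_2z_3|\sqrt{(1+uz_2)(1+uz_3)}
+e_2e_3\sqrt{z_2z_3(1+z_2)(1+z_3)}}{uz_2z_3-1},\\
H_3&=\frac{u\sgn(z_2z_3)\sqrt{z_2z_3(1+z_2)(1+z_3)}
+e_2e_3\sqrt{(1+uz_2)(1+uz_3)}}{uz_2z_3-1}.
\end{align*}
\item[(b)] For $uz_2z_3=1$ and $e_2=-e_3$, take
\[
(H_1,H_2,H_3)=
\frac{\bigl(z_2z_3(z_3-z_2),\ z_2z_3(z_2+z_3+2),\
\sgn(z_2z_3)(z_2+z_3+2z_2z_3)\bigr)}{2\sqrt{z_2z_3(1+z_2)(1+z_3)}} .
\]
\item[(c)] For $uz_2z_3=1$ and $e_2=e_3$, use instead of~\eqref{eq:th3}
\begin{equation}\label{eq:th3c}
\cot\frac{\theta_3}2=\varepsilon_2\varepsilon_3
\sqrt{\frac{z_2z_3}{x_1x_3}}\cdot\frac{\sgn(y_2)}t .
\end{equation}
\end{itemize}
Let $T$ be the set of $t\in I(x_1)$ at which the denominators in use are
nonzero. Then $T$ is open and nonempty, and $I(x_1)\setminus T$ is finite.
There is a continuous family of polyhedra, indexed by $t\in T$, that have the
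given flat angles and these central dihedral angles. Each of its members is
flexible, with a flexion within the family. Their corner angles satisfy
\begin{equation}\label{eq:corner}
e_1\cot\frac{\theta_{41'}}2=-e_2\cot\frac{\theta_{22'}}2
=e_0\sqrt{\frac{(1+ux_1)(x_1t^2-1)}{(1+x_1)(1-ux_1t^2)}} .
\end{equation}
All radicands above are positive for $t\in T$.
\end{theorem}

\section{Proofs}
\label{sec:proofs}
The hypotheses of Theorem~\ref{th:main} are in force throughout this section.
Lemma~\ref{lem:normal} gives the normal form of Bricard's polynomial, and
Lemma~\ref{lem:geom} turns real solutions of~\eqref{eq:bricard} into
polyhedra. Lemma~\ref{lem:values} evaluates the elliptic functions at the
phase shifts, and Lemma~\ref{lem:vertex} solves the equation of one vertex.
The theorem then follows by substitution.

For each vertex, we set
\[
\kappa\coloneqq\varepsilon\sqrt{uxy(1+z)(1+uz)},\qquad
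L(X,Y)\coloneqq uy(z+xX^2)Y-\kappa X .
\]

\begin{lemma}\label{lem:normal}
At each vertex, the following holds.
\begin{itemize}
\item[(i)] The numbers $u,x,y,z$ are well defined, $uxyz>0$, and
$\sgn c_{00}=\varepsilon$. Moreover, $\xi(1+\xi)>0$ and $1+u\xi>0$ for
$\xi\in\{x,y,z\}$.
\item[(ii)] $P/c_{00}=uy(z+xX^2)Y^2-2\kappa XY+1+uxzX^2$. Consequently,
\begin{equation}\label{eq:square}
\frac{\partial P}{\partial Y}=2c_{00}L,\qquad
L^2-uyzD(x,X)=uy(z+xX^2)\,\frac P{c_{00}} .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
First, any two of $\ov\alpha,\ov\beta,\ov\gamma,\ov\delta$ have their sum in
$(0,2\pi)$ and their difference in $(-\pi,\pi)$. So at most one of the four
lies outside $[0,\pi]$, and at most one has a negative sine. Since $M>0$, all
four sines are positive. In particular, $\sgn c_{00}=\varepsilon$.

Next, put $F\coloneqq\sin\alpha\sin\delta$, $G\coloneqq\sin\beta\sin\gamma$,
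$\ov F\coloneqq\sin\ov\alpha\sin\ov\delta$, and
$\ov G\coloneqq\sin\ov\beta\sin\ov\gamma$. The product-to-sum formula gives
\begin{equation}\label{eq:trig}
\begin{gathered}
2\ov F=\cos(\alpha-\delta)-\cos(\beta+\gamma),\qquad
2\ov G=\cos(\beta-\gamma)-\cos(\alpha+\delta),\\
F-\ov F=\ov G-G=\tfrac12\bigl(\cos(\beta+\gamma)-\cos(\alpha+\delta)\bigr)
=\sin\sigma\sin(\ov\gamma-\beta),\\
F-\ov G=\tfrac12\bigl(\cos(\alpha-\delta)-\cos(\beta-\gamma)\bigr)
=\sin(\ov\alpha-\beta)\sin(\ov\delta-\beta).
\end{gathered}
\end{equation}
Thus $F\neq\ov F$. Since $r=F/\ov F$, $M=rG/\ov G$, and
$1+ux=(r-M)/(r-1)$, we obtain
\begin{equation}\label{eq:x}
x=\frac{\ov F}{F-\ov F},\qquad 1+x=\frac F{F-\ov F},\qquad
1+ux=\frac F{\ov G},\qquad ux=\frac{F-\ov G}{\ov G}.
\end{equation}
Exchanging $\alpha$ with $\gamma$ turns $x$ into $y$, exchanging $\gamma$ with
$\delta$ turns $x$ into $z$, and neither exchange affects $u$. Hence
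\eqref{eq:x} proves the inequalities for $\xi$. Together with~\eqref{eq:trig},
it also gives
\begin{gather*}
ux=\frac{\sin(\ov\alpha-\beta)\sin(\ov\delta-\beta)}{\sin\ov\beta\sin\ov\gamma},
\qquad
uy=\frac{\sin(\ov\gamma-\beta)\sin(\ov\delta-\beta)}{\sin\ov\beta\sin\ov\alpha},
\qquad
y=\frac{\sin\ov\gamma\sin\ov\delta}{\sin\sigma\sin(\ov\alpha-\beta)},\\
z=\frac{\sin\ov\alpha\sin\ov\gamma}{\sin\sigma\sin(\ov\delta-\beta)},\qquad
1+z=\frac{\sin\alpha\sin\gamma}{\sin\sigma\sin(\ov\delta-\beta)},\qquad
1+uz=\frac{\sin\alpha\sin\gamma}{\sin\ov\beta\sin\ov\delta}.
\end{gather*}
Multiplying these expressions, we find
\[
uxy=\frac{c_{22}}{c_{00}},\quad uxz=\frac{c_{20}}{c_{00}},\quad
uyz=\frac{c_{02}}{c_{00}},\quad\kappa=-\frac{c_{11}}{c_{00}},\quad
uxyz=\frac{\sin\ov\alpha\sin\ov\gamma\sin\ov\delta}{\sin^2\sigma\sin\ov\beta}>0 .
\]
This proves (i) and the normal form in~(ii). Finally, \eqref{eq:square}
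follows by completing the square, because
$x(1+z)(1+uz)X^2-(z+xX^2)(1+uxzX^2)=zD(x,X)$.
\end{proof}

\begin{remark}\label{rem:shift}
The lemma confirms that \eqref{eq:shift} has exactly one solution. The
function $\dn$ maps the segment in~\eqref{eq:shift} bijectively onto
$(1,\infty)$ for even $\mu_i$ and onto $(0,k')$ for odd $\mu_i$. In the first
case $xy>0$, so $f-1$ has the sign of $u$. In the second case $uz<0$, and
$z(f-M)=1+uz>0$ shows that $f-M$ has the sign of $-u$. In both cases, the
prescribed value of $\dn$ lies in the range.
\end{remark}

\begin{lemma}\label{lem:geom}
One can fix the shapes and sizes of the nine faces, with the given flat
angles, so that each real solution of~\eqref{eq:bricard} yields a polyhedron
with these faces and with
\begin{equation}\label{eq:cot}
\Bigl(\cot\frac{\theta_1}2,\cot\frac{\theta_2}2,\cot\frac{\theta_3}2,
\cot\frac{\theta_4}2\Bigr)=(Z,W_2,U,W_1).
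\end{equation}
The polyhedron depends continuously on the solution, and different values of
$Z^2$ give non-congruent polyhedra. If $D(x_1,Z)\neq0$, then its corner angles
$\omega_1\coloneqq\theta_{41'}$ and $\omega_2\coloneqq\theta_{22'}$ satisfy
\begin{equation}\label{eq:omega}
\cot\frac{\omega_i}2=-\varepsilon_i\sgn\bigl(L_i(Z,W_i)\bigr)
\sqrt{\frac{(1+ux_1)(x_1Z^2-1)}{(1+x_1)(1-ux_1Z^2)}},\qquad i=1,2,
\end{equation}
and the radicand is positive.
\end{lemma}

\begin{proof}
First, we choose the faces. Divide a circle into arcs of angular lengths
$\pi-\delta_1,\ldots,\pi-\delta_4$. The tangents at the division points bound
a convex quadrilateral with the angles $\delta_i$, which we take as the
central face. Each side face is a trapezoid with the prescribed angles at its
base $A_iA_{i+1}$; it is convex if its height is small. The corner faces are
then determined by $|A_iB_i|$, $|A_iC_i|$, and $\beta_i$.

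Second, keep the central face still and attach the side faces at the angles
$\theta_i$ given by~\eqref{eq:cot}. The vertices depend continuously on the
solution. Both $\vec n_0$ and $\vec n_i$ are positive multiples of the cross
product of $\ray{A_{i+1}A_i}$ with a vector pointing into the respective face.
So the half-plane of the $i$-th side face is that of the central face, rotated
through $\theta_i$ about $\ray{A_{i+1}A_i}$. At a given vertex, let $\varphi$
and $\psi$ be the central angles along $\vec a$ and $\vec d$. Then
\[
\vec b=\cos\alpha\,\vec a+\sin\alpha\,(\cos\varphi\,\vec a^{\perp}
+\sin\varphi\,\vec n),\qquad
\vec c=\cos\gamma\,\vec d+\sin\gamma\,(\cos\psi\,\vec d^{\perp}
+\sin\psi\,\vec n),
\]
where $\vec n\coloneqq\vec n_0/|\vec n_0|$, and $\vec a^{\perp},\vec d^{\perp}$
are the inner unit normals of the two edges in the central face. We have
$\vec a\cdot\vec d=-\vec a^{\perp}\cdot\vec d^{\perp}=\cos\delta$ and
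$\vec a\cdot\vec d^{\perp}=\vec a^{\perp}\cdot\vec d=\sin\delta$. With
$X\coloneqq\cot\frac\varphi2$ and $Y\coloneqq\cot\frac\psi2$, this gives
\begin{align}
(1+X^2)\,\vec b\cdot\vec d&=X^2\cos(\alpha-\delta)+\cos(\alpha+\delta),
\label{eq:bd}\\
(1+X^2)(1+Y^2)\,\vec b\cdot\vec c
&=X^2Y^2\cos(\alpha+\gamma-\delta)+X^2\cos(\gamma+\delta-\alpha)\notag\\
&\quad+Y^2\cos(\alpha+\delta-\gamma)+\cos(\alpha+\gamma+\delta)
+4XY\sin\alpha\sin\gamma.\notag
\end{align}
Since $2\sin\vartheta\sin(\vartheta-\beta)=\cos\beta-\cos(2\vartheta-\beta)$
for every $\vartheta$, the second identity says that
\begin{equation}\label{eq:bc}
\cos\beta-\vec b\cdot\vec c=\frac{2P(X,Y)}{(1+X^2)(1+Y^2)} .
\end{equation}
At $A_1,\ldots,A_4$, the pair $(X,Y)$ equals $(Z,W_1)$, $(Z,W_2)$, $(U,W_2)$,
$(U,W_1)$. Hence \eqref{eq:bricard} means that all four corner faces fit.
By~\eqref{eq:bd} at $A_2$, the distance $|B_2A_3|$ is strictly monotone in
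$Z^2$, which proves the claim on congruence.

Finally, consider $A_1$ or $A_2$, so that $X=Z$ and $x=x_1$. Upper signs refer
to $A_1$ and lower signs to $A_2$. The angle $\omega$ turns
$\vec d\times\vec c$ into $\vec b\times\vec c$ about $\pm\vec c$, while a
change of $\psi$ rotates $\vec c$ about $\pm\vec d$. Therefore
\begin{align*}
G\cos\omega&=(\vec d\times\vec c)\cdot(\vec b\times\vec c)
=\vec b\cdot\vec d-\cos\beta\cos\gamma,\\
G\sin\omega&=\pm\det(\vec d\times\vec c,\ \vec b\times\vec c,\ \vec c)
=\mp\,\vec b\cdot(\vec d\times\vec c)
=-\frac{\partial(\vec b\cdot\vec c)}{\partial\psi},
\end{align*}
where $G=\sin\beta\sin\gamma$ as before. Differentiate~\eqref{eq:bc} at a zero
of $P$, using $dY/d\psi=-(1+Y^2)/2$ and~\eqref{eq:square}. We get
$G\sin\omega=-2c_{00}L/(1+X^2)$, so that
$\sgn(\sin\omega)=-\varepsilon\sgn L$. By \eqref{eq:bd}, \eqref{eq:trig},
and~\eqref{eq:x}, the formula for $G\cos\omega$ gives
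\begin{align*}
(1+X^2)\,G\cos^2\tfrac\omega2&=\ov FX^2-(F-\ov F)=(F-\ov F)(xX^2-1),\\
(1+X^2)\,G\sin^2\tfrac\omega2&=\ov G-(F-\ov G)X^2=\ov G\,(1-uxX^2).
\end{align*}
Both lines are nonzero if $D(x,X)\neq0$. Their quotient
yields~\eqref{eq:omega}, because $(F-\ov F)/\ov G=(1+ux)/(1+x)$.
\end{proof}

We now introduce the functions that make the two ranges of $M$ alike:
\[
(\Sn,\Cn,\Dn)\coloneqq
\begin{cases}
(\sn,\ \cn,\ \dn),&M<1,\\
(k'\sn/\dn,\ \cn/\dn,\ 1/\dn),&M>1.
\end{cases}
\]
By the imaginary modulus transformation~\cite[22.17.6--22.17.8]{DLMF}, the
second triple, evaluated at $v$, consists of the Jacobi functions of modulus
$\ii k/k'$ at the point $k'v$. Now $k^2=u$ for $M<1$, and $(\ii k/k')^2=u$ for
$M>1$. So in both cases the usual identities hold with $u$ as the squared
modulus~\cite[\S\S22.6, 22.8, and~22.17(ii)]{DLMF}. We list those that we use.

The function $\Sn$ is a nonconstant elliptic function, and
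\begin{equation}\label{eq:pyth}
\Cn^2=1-\Sn^2,\qquad\Dn^2=1-u\Sn^2 .
\end{equation}
The meromorphic functions define a holomorphic map
$\Pi\coloneqq(1:\Sn:\Cn:\Dn)$ from all of $\mathbb{C}$ to $\mathbb{CP}^3$. Let
$(\ms,\mc,\md)$ and $(\ms',\mc',\md')$ be the values of $(\Sn,\Cn,\Dn)$ at
points $v$ and $v'$ that are not poles. The addition theorem and its
alternative form~\cite[\S22.8(i),~(ii)]{DLMF} read
\begin{align}
\Pi(v\pm v')&=\bigl(1-u\ms^2\ms'^2:\ms\mc'\md'\pm\ms'\mc\md:
\mc\mc'\mp\ms\ms'\md\md':\md\md'\mp u\ms\ms'\mc\mc'\bigr),\label{eq:add1}\\
\Pi(v-v')&=\bigl(\ms\mc'\md'+\ms'\mc\md:\ms^2-\ms'^2:
\ms\mc\md'+\ms'\mc'\md:\ms\mc'\md+\ms'\mc\md'\bigr).\label{eq:add2}
\end{align}
By continuity, each holds whenever its four entries are not all zero. If
$\Pi(\tau)=(\eta_0:\eta_1:\eta_2:\eta_3)$, then \eqref{eq:add1} gives
\begin{equation}\label{eq:add}
\Sn(v\pm\tau)=\frac{\eta_2\eta_3\Sn v\pm\eta_0\eta_1\Cn v\Dn v}
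{\eta_0^2-u\eta_1^2\Sn^2v}
\end{equation}
whenever $v$ is not a pole and the denominator is nonzero. By continuity in
$\tau$, this includes the case $\eta_0=0$.

Lastly, adding $2mK+2n\ii K'$, with $m,n\in\mathbb{Z}$, to the argument
multiplies $\sn,\cn,\dn$ by $(-1)^m$, $(-1)^{m+n}$, $(-1)^n$,
respectively~\cite[\S22.4]{DLMF}. Also, $\sn$ is odd, and $\cn,\dn$ are even.
Hence, for both ranges of $M$, the function $\Sn$ is $\Lambda$-periodic, and
the substitution $v\mapsto2K-v$ preserves $\Sn$ and $\Dn$ and negates $\Cn$.

To state the values of $\Pi$ that we need, put
\[
g_i\coloneqq\sqrt{f_i},\quad h_i\coloneqq\sqrt{1+uz_i},\quad
\lambda_i\coloneqq\frac{\varepsilon_i}{p_iq_i\sqrt{ux_iy_iz_i}},\quad
\lambda\coloneqq\sgn(z_2z_3)\,u\lambda_2\lambda_3 .
\]
Then $z_ig_i^2=1+z_i$, $\lambda_i^2=1/(uz_i)$, and $\lambda^2=1/(z_2z_3)$. In
cases (a) and~(b) of the theorem, let $H_0\coloneqq1$. In case~(c), let
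$(H_0,H_1,H_2,H_3)\coloneqq(0,|z_2z_3|,|z_2z_3|,1)$.

\begin{lemma}\label{lem:values}
We have
\begin{itemize}
\item[(i)] $\Pi(t_i)=(1:\ii\lambda_i:\lambda_ih_i:g_i)$ for $i=1,\ldots,4$;
\item[(ii)] $\Pi(t_2+e_2e_3t_3)=(H_0:\ii\lambda H_1:\lambda H_2:H_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:shift}, $\Dn t_i=g_i$. So \eqref{eq:pyth} gives
$\Sn^2t_i=-\lambda_i^2$ and $\Cn^2t_i=\lambda_i^2h_i^2$, and only the signs
remain to be found. On the segment $(\mu K,\mu K+\ii K')$, the values of
$\sn,\cn,\dn$ are positive multiples of $\ii^{1-\mu},\ii^{-\mu},1$. For $\mu=0$
this is Jacobi's imaginary transformation~\cite[\S22.6(iv)]{DLMF}. It passes
from $\mu$ to $\mu+1$ because a shift by $K$ turns $(\sn,\cn,\dn)$ into
$(\cn,-k'\sn,k')/\dn$. Hence $\Sn t_i$ and $\Cn t_i$ are positive multiples of
$\ii^{1-\mu_i}$ and $\ii^{-\mu_i}$. By the choice of $\mu_i$, so are
$\ii\lambda_i$ and $\lambda_ih_i$.

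(ii) Write $e\coloneqq e_2e_3$. Insert (i) into~\eqref{eq:add1} and multiply
the entries by $uz_2z_3$. The result is
\[
\bigl(uz_2z_3-1:\ \ii\lambda|z_2z_3|(g_3h_3+eg_2h_2):\
\lambda|z_2z_3|(h_2h_3+eg_2g_3):\ uz_2z_3g_2g_3+eh_2h_3\bigr).
\]
As $\sqrt{z_i(1+z_i)}=|z_i|g_i$, this is the claim in case~(a).

Now let $uz_2z_3=1$. Then $h_2=g_3$ and $h_3=g_2$. For $e=1$, division of the
same entries by $2g_2g_3$ gives the claim in case~(c). For $e=-1$, we
use~\eqref{eq:add2} instead. Since $\lambda_2^2=z_3$ and $\lambda_3^2=z_2$, it
gives
\[
\Pi(t_2-t_3)=\bigl(2\ii\lambda_2\lambda_3g_2g_3:\ z_2-z_3:\
\ii(z_2+z_3+2):\ \ii\lambda_2\lambda_3(f_2+f_3)\bigr).
\]
Divide by the first entry, noting that
$1/(\lambda_2\lambda_3)=\lambda\sgn(z_2z_3)$ and
$f_2+f_3=(z_2+z_3+2z_2z_3)/(z_2z_3)$. This gives the claim in case~(b).
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $v\in\mathbb{C}$ not be a pole of $\Sn$, let $e\in\{\pm1\}$, and put
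\[
X\coloneqq p_i\Sn v,\qquad Y\coloneqq q_i\Sn(v+et_i),\qquad
R\coloneqq-\ii p_i\Cn v\Dn v .
\]
Then $R^2=D(x_i,X)/x_i$. If $z_i+x_iX^2\neq0$, then $Y$ is finite and
\begin{equation}\label{eq:L}
L_i(X,Y)=-e\,\varepsilon_i\sqrt{ux_iy_iz_i}\;R .
\end{equation}
Whenever $Y$ is finite, $P_i(X,Y)=0$.
\end{lemma}

\begin{proof}
The formula for $R^2$ follows from~\eqref{eq:pyth} and $\Sn^2v=x_iX^2$.
By~\eqref{eq:add} and Lemma~\ref{lem:values}(i),
\[
Y=\frac{q_i\lambda_iz_i}{p_i}\cdot\frac{g_ih_iX-eR}{z_i+x_iX^2}.
\]
Here $uy_i\,q_i\lambda_iz_i/p_i=\varepsilon_i\sqrt{ux_iy_iz_i}$, and this
number times $g_ih_i$ equals $\kappa_i$. This proves~\eqref{eq:L}. Squaring
it, we get $L_i^2=uy_iz_iD(x_i,X)$, so $P_i(X,Y)=0$ by~\eqref{eq:square}. The
points $v$ with $z_i+x_iX^2=0$ are isolated, so the last equality extends to
them by continuity if $Y$ is finite there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
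First, the open set $I(x_1)$ is nonempty. If $x_1<0$, it contains $0$. If
$x_1>0$, it contains every $t$ with $x_1t^2$ slightly above~$1$, because
$1-u=M>0$. The denominators are nonzero polynomials in $t$, so $T$ has the
stated properties. The radicands in \eqref{eq:th2}--\eqref{eq:th3c} and in
$H_1,H_2,H_3$ are positive by Lemma~\ref{lem:normal}(i), since $x_2=x_1$,
$y_3=y_2$, and $x_1D(x_1,t)>0$.

Second, fix $t\in T$. A nonconstant elliptic function takes every value, so
there is a point $w$ with $p_1\Sn w=t$. By Lemma~\ref{lem:vertex}, after
replacing $w$ with $2K-w$ if necessary,
\[
R\coloneqq-\ii p_1\Cn w\Dn w=e_0\sqrt{x_1D(x_1,t)}\,/\,|x_1| .
\]
Put $v\coloneqq w-e_2t_2-e_3t_3$ and
\[
Z\coloneqq t,\qquad W_1\coloneqq q_1\Sn(w+e_1t_1),\qquad
W_2\coloneqq q_2\Sn(w-e_2t_2),\qquad U\coloneqq p_3\Sn v .
\]
Since $p_2=p_1$, formula~\eqref{eq:L} applies at the point $w$ for $i=1,2$ and
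gives
\begin{equation}\label{eq:L12}
L_1(t,W_1)=-\varepsilon_1e_0e_1\sqrt{uy_1z_1D(x_1,t)},\qquad
L_2(t,W_2)=\varepsilon_2e_0e_2\sqrt{uy_2z_2D(x_1,t)} .
\end{equation}
By the definition of $L$, this says that $W_1$ and $W_2$ are the right-hand
sides of \eqref{eq:th4} and~\eqref{eq:th2}.

Third, apply~\eqref{eq:add} to $v=w-e_2\tau$, where
$\tau\coloneqq t_2+e_2e_3t_3$. By Lemma~\ref{lem:values}(ii),
\begin{equation}\label{eq:U}
U=\frac{p_3\lambda z_2z_3}{p_1|x_1|}\cdot
\frac{|x_1|H_2H_3\,t+e_0e_2H_0H_1\sqrt{x_1D(x_1,t)}}
{z_2z_3H_0^2+ux_1H_1^2t^2},
\end{equation}
the denominator being nonzero because $t\in T$. From $p_2=p_1$ and $q_3=q_2$
we get
$\lambda_2\lambda_3=\varepsilon_2\varepsilon_3y_2\big/
\bigl(p_1p_3|uy_2|\sqrt{x_1x_3z_2z_3}\bigr)$. As $ux_1y_2z_2>0$, the first
factor in~\eqref{eq:U} equals
\[
\varepsilon_2\varepsilon_3\,\frac{ux_1y_2}{|ux_1y_2|}\cdot
\frac{|z_2z_3|}{\sqrt{x_1x_3z_2z_3}}
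=\varepsilon_2\varepsilon_3\sgn(z_2)\sqrt{\frac{z_2z_3}{x_1x_3}} .
\]
So $U$ is the right-hand side of~\eqref{eq:th3} in cases (a) and~(b). In
case~(c), the second factor is $\sgn(x_1)/(u|z_2z_3|t)=\sgn(ux_1)/t$, and
$\sgn(ux_1z_2)=\sgn(y_2)$ gives~\eqref{eq:th3c}. In particular, $Z,W_2,U,W_1$
are real and depend continuously on $t\in T$.

Fourth, these numbers solve Bricard's system. Lemma~\ref{lem:vertex} at the
point $w$ gives $P_1(Z,W_1)=P_2(Z,W_2)=0$. By~\eqref{eq:match},
\eqref{eq:period}, and the $\Lambda$-periodicity of $\Sn$,
\[
U=p_3\Sn v=p_4\Sn v,\qquad W_2=q_3\Sn(v+e_3t_3),\qquad
W_1=q_4\Sn(v-e_4t_4).
\]
So the same lemma at the point $v$ gives $P_3(U,W_2)=P_4(U,W_1)=0$.

Finally, Lemma~\ref{lem:geom} turns these solutions into a continuous family
of polyhedra with fixed faces and the required angles. For each $t^*\in T$,
the function $t^2$ is injective on some interval $[t^*,t^*+\rho)\subset T$.
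The polyhedra over this interval are pairwise non-congruent and thus form a
flexion. Substituting~\eqref{eq:L12} into~\eqref{eq:omega}
proves~\eqref{eq:corner}, including the positivity of its radicand.
\end{proof}

\section{Discussion}
\label{sec:discussion}
We indicate what has become of each part of the original proof.

First, Lemmas~4.8, 4.9, and~4.11 of~\cite{GQS} describe all complex solutions
of Bricard's system, by way of Izmestiev's parametrization. The theorem asks
only for one family of solutions, and Lemma~\ref{lem:vertex} verifies this
family directly. We do not recover the complete description, which \cite{GQS}
also uses to recognize rigid polyhedra.

Second, Lemmas~4.13, 4.14, 4.16, and~4.17 of~\cite{GQS} locate the poles among
the points $t_i\pm t_j$ and compute the Jacobi functions there or at the
regular points. Lemma~4.20 then gives different formulas for $U$ in the ranges
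$M<1$ and $M>1$, which a symbolic computation reconciles with the theorem.
Here this work is done by Lemma~\ref{lem:values}(ii) and the single
formula~\eqref{eq:U}. They also explain the three cases of the theorem. The
equality $uz_2z_3=1$ says that $t_2+t_3$ is a pole of $\Sn$. In case~(c), the
shift from $Z$ to $U$ is that pole, up to sign. In case~(b), the shift is a
regular point at which the first addition law degenerates and the second
applies.

Third, the corner formula~\eqref{eq:corner} is checked in~\cite{GQS} by
computer. In Lemma~\ref{lem:geom}, its absolute value is the law of cosines,
and its sign is that of $-\partial P/\partial Y$. Thus the signs $e_0e_1$ and
$e_0e_2$ record which root of Bricard's quadratic is taken at $A_1$ and
at~$A_2$.

Like the original proof, ours says nothing about self-intersections.

\section{Conclusion}
\label{sec:concl}
We have reproved, in full and without computer algebra, the closed-form
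flexion of the equimodular elliptic type found in~\cite{GQS}. With the squared
modulus $1-M$ and homogeneous coordinates, the formulas for the central
dihedral angles are three instances of the addition law~\eqref{eq:add}, and
the corner angles follow from elementary trigonometry at one vertex.

\end{document}
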